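# A first-order proof of Tamarkin's theorem $G_\infty\to B_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamarkin's proof of Kontsevich's formality theorem rests on a morphism from the homotopy Gerstenhaber operad to $B_\infty$. We construct this morphism, over every field of characteristic zero, from a single derivation of $B_\infty$. The derivation comes from multiplying a logarithmic flat connection by $1+\tau$, where $\tau^2=0$. The proof does not use Etingof–Kazhdan theory, associators, or the formality of the little discs operad. Formality for $\mathbb R^n$ then follows without obstruction theory.

## 1. Introduction

Let $k$ be a field of characteristic zero. Koszul signs are implicit. For a complex $V$, let $H=\bigoplus_{r\ge0}V^{\otimes r}$ be the tensor coalgebra, with deconcatenation $\Delta$, counit $\varepsilon$ and projection $\pi:H\to V$. Let $\mathfrak c=\ker\varepsilon/(\text{shuffles})$ be the cofree Lie coalgebra on $V$.

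A *$\mathcal B$-structure* on $V$, or *$B_\infty$-structure* on $V[-1]$, consists of a product $m$ and a differential $D$ making $H$ a dg bialgebra, with unit $1\in V^{\otimes0}$ and with $D$ extending the differential of $V$. The dg operad $\mathcal B$ is generated by the components $m_{r,s}$ of $\pi m$ ($r,s\ge1$) and $m_r$ of $\pi D$ ($r\ge2$). It is defined over $\mathbb Q$ and is finite-dimensional in each arity. Put $\kappa=m-m^{\rm op}$, and let $\kappa_{r,s}$ be the components of $\pi\kappa$.

A *$G_\infty$-structure* on $V[-1]$ is a differential on $S^{\ge1}(\mathfrak c[1])$ that extends the differential of $V$ and is a coderivation of both the coproduct and the cobracket. Its restriction to $S^{\ge1}(V[1])$ is the underlying $L_\infty$-structure. Tamarkin denotes the operad $G_\infty$ by $\mathcal{HE}_2$. The main theorem of [T1] is the following.

**Theorem A.** *There is a morphism of dg operads $q:G_\infty\to B_\infty$ with two properties.*

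1. *On the $L_\infty$-operations, $q$ is the composite $\mathcal Holie\{1\}\to\mathcal Lie\{1\}\to B_\infty$. That is, the binary bracket goes to $\kappa_{1,1}$ and the higher brackets go to zero.*
2. *On binary cohomology, $q$ induces the standard identification $e_2(2)\cong H^\bullet(B_\infty(2))$. That is, the product goes to $[m_2]$ and the bracket to $[\kappa_{1,1}]$.*

Tamarkin represents $[m_2]$ by the antisymmetrization of $m_2$. This is the same class, because $m_2+m_2^{\rm op}=\pm dm_{1,1}$.

**Corollary** (Kontsevich [Ko]). *The Hochschild dg Lie algebra of $k[x_1,\dots,x_n]$ is quasi-isomorphic to the Schouten Lie algebra of polyvector fields. The same holds for polydifferential cochains of $k[[x_1,\dots,x_n]]$ and of $C^\infty(\mathbb R^n)$.*

### Previous proofs

Tamarkin [T1] combines Etingof–Kazhdan quantization with an auxiliary operad built from subdivided associahedra, a spectral sequence and a model-category lifting.

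The shortest proof I know is that of Tamarkin–Tsygan [TT] and Hinich [Hi]. Its input is the Etingof–Kazhdan dequantization theorem [EK]. That theorem needs a rational associator, which Drinfeld [Dr] obtains by regularizing holonomies, proving the pentagon and hexagon equations, and descending to $\mathbb Q$ through the Grothendieck–Teichmüller group. Ševera [Se] and Pulmann–Ševera [PS] greatly simplified quantization, but they also start from an associator.

There are two related routes. A $G_\infty$-structure on Hochschild cochains follows from Deligne's conjecture [MS] and the formality of little discs [T2]. Kalugin [Ka] approaches dequantization through $\mathcal D$-modules and perverse sheaves on the Ran space.

### What is new

Let $I^p\subset\mathcal B$ be the span of the composites containing at least $p$ factors $\kappa_{r,s}$. We prove the following directly.

**Theorem B.** *The dg operad $\mathcal B$ has a degree-zero derivation $\theta$, commuting with the differential and defined over $\mathbb Q$, such that*
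$$\theta(\mathcal B)\subset I^1,\qquad \theta(\kappa_{r,s})\equiv\kappa_{r,s}\pmod{I^2}.$$

The contribution is the proof, which is simpler in three ways.

- Only a first-order deformation of a given bialgebra is constructed. No quantization functor is built or inverted.
- The analysis consists of two short lemmas on triangular differential equations. No integral is regularized, and no pentagon or hexagon equation is solved.
- The conditions on $\theta$ are linear, so descent from $\mathbb C$ to $\mathbb Q$ takes one line.

Besides textbook facts on Hopf algebras, braided categories and holomorphic functions, Theorems A and B use one result. For a finite set $S$, let $X_S\subset\mathbb C^S$ be the space of configurations of distinct points.

**Arnold's theorem** [Ar]. *The algebra $\mathcal A^\bullet$ of forms generated by the $d\log(z_i-z_j)$ maps isomorphically onto $H^\bullet(X_S,\mathbb C)$.*

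Several ideas are borrowed. Section 4 is a geometric form of Ševera's nerve construction [Se, PS]; see also [KS]. Obtaining gradings and rationality from a symmetry goes back to Sullivan and Drinfeld [Dr]; see also [Pe]. Lemma 1 is classical [Ao], and its connections are of Knizhnik–Zamolodchikov type. The last step of Section 2 is from [TT], and Section 6 shortens an argument of [DTT] in the case of affine space.

## 2. Theorem B implies Theorem A

By the Leibniz rule, $\theta$ acts on $I^p/I^{p+1}$ as multiplication by $p$. The filtration is finite in each arity. Hence $\theta$ is diagonalizable with eigenvalues $0,1,2,\dots$, and $I^1$ is the sum of the eigenspaces with positive eigenvalue. Multiplying the $p$-th eigenspace by $\hbar^p$ defines a morphism of dg operads $\mathcal B\to\mathcal B[\hbar]$.

In arity two we have $I^2=0$, and $I^1=k\kappa_{1,1}$ lies in degree $0$, while $m_2$ has degree $1$. So this morphism sends
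$$\kappa_{1,1}\mapsto\hbar\kappa_{1,1},\qquad m_2\mapsto m_2. \tag{1}$$

Every $\mathcal B$-algebra $V$ therefore has a family of structures $(m^\hbar,D^\hbar)$ in which $m^0$ is commutative. Define
$$\{a,b\}=\hbar^{-1}\big(m^\hbar(a,b)-m^\hbar(b,a)\big)\big|_{\hbar=0}.$$
This is a Poisson bracket on $(H,m^0)$, for which $\Delta$ is a Poisson map and $D^0$ is a derivation. It strictly lowers total word length, because the length-preserving part of $m^\hbar$ is the shuffle product.

Next we make $m^0$ equal to the shuffle product. Let $e=\log_*(\mathrm{id})$, the logarithm being taken for convolution with respect to $(m^0,\Delta)$. The two factors of $m^0=(\mathrm{id}\otimes\varepsilon)*(\varepsilon\otimes\mathrm{id})$ commute, so
$$e\,m^0=e\otimes\varepsilon+\varepsilon\otimes e.$$
Let $Q$ be the coalgebra endomorphism of $H$ with $\pi Q=\pi e$. It is the identity on $V$, hence invertible. The coalgebra maps $Qm^0$ and $\mathrm{shuffle}\circ(Q\otimes Q)$ have the same projection to $V$, so they are equal. Conjugate the whole structure by $Q$. This leaves the bracket on $V$ unchanged and changes $m_2$ by a coboundary.

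Now $D^0$, $\{\,,\}$ and $\Delta-\Delta^{\rm op}$ descend to the space of indecomposables, which is $\mathfrak c$. They make it a dg Lie bialgebra: the cocycle identity is the reduction of $\Delta\{a,b\}=\{\Delta a,\Delta b\}$. By (1), $(V,\kappa_{1,1})$ is a dg Lie subalgebra of $\mathfrak c$.

The Chevalley–Eilenberg differential on $S^{\ge1}(\mathfrak c[1])$ is a coderivation of the coproduct. It is also a coderivation of the cobracket. Indeed, this can be checked after projection to the cogenerators $\mathfrak c[1]$, where it amounts to the cocycle identity and the compatibility of $D^0$ with the cobracket. So it is a $G_\infty$-structure.

All the formulas used are operations of $\mathcal B$, so they define a morphism $q$. Property 1 holds because $(V,\kappa_{1,1})$ is a dg Lie subalgebra. Property 2 follows from (1). ∎

## 3. Two lemmas on differential equations

In Sections 3–5 the ground field is $\mathbb C$. Let $E$ be a finite-dimensional space. A system $df=\Omega f$ for $E$-valued functions on a product of configuration spaces is called *logarithmic* if
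$$\Omega=\sum_\alpha t_\alpha\,d\log\alpha,\qquad \Omega\wedge\Omega=0.$$
Here $\alpha$ runs over the differences of two coordinates in the same factor, up to sign. The $t_\alpha$ are constant matrices, strictly lower triangular in a common basis. Logarithmic systems are closed under $\otimes$, $\mathrm{Hom}$ and pullback along coordinate projections.

We shall use the following uniqueness principle.

**(U)** *A solution on a connected open set whose values come arbitrarily close to $0$ is zero.*

Indeed, the first coordinate that is not identically zero would be a nonzero constant.

**Lemma 1.** *Every finite-dimensional unipotent local system on $X_S$ is the sheaf of solutions of a logarithmic system. Every morphism between two such systems is a constant matrix intertwining the $t_\alpha$.*

*Proof.* For a logarithmic system, include $(\mathcal A^\bullet\otimes E,-\Omega\wedge)$ in the de Rham complex with differential $d-\Omega$. Filter $E$ by the triangularizing flag. Arnold's theorem and the five lemma show that the inclusion is a quasi-isomorphism.

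In degree $0$, applied to a Hom system, this gives the second assertion. For the first, write the local system as an extension of $\mathbb C$ by a smaller one, which by induction has the form $(E,\Omega)$. The extension class is represented by some $\eta\in\mathcal A^1\otimes E$ with $\Omega\wedge\eta=0$. Then $\begin{pmatrix}0&0\\ \eta&\Omega\end{pmatrix}$ is the required system. ∎

For a map of finite sets $\phi:S\to T$, put
$$U_\phi=\Big\{(w,z)\in X_T\times\mathbb C^S:\ |z_i-w_{\phi(i)}|<\tfrac13\min_{u\ne v}|w_u-w_v|\ \text{ for all }i\Big\},$$
with $\min\emptyset=\infty$. Thus each fibre $\phi^{-1}u$ is *clustered* at $w_u$. Put
$$U_\phi^\circ=U_\phi\cap(X_T\times X_S),\qquad Z_\phi=\{(w,w\circ\phi):w\in X_T\}.$$
All three sets are connected, and $U_\phi$ retracts linearly onto $Z_\phi$.

Let $\tau^2=0$. Since $d\Omega=0$ and $\Omega\wedge\Omega=0$, the system with matrix $(1+\tau)\Omega$ is again flat.

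**Lemma 2.** *Let $f:U_\phi^\circ\to E$ solve a logarithmic system on $X_T\times X_S$.*

1. *The function $f$ extends holomorphically to $U_\phi$ and is constant on $Z_\phi$.*
2. *There is a unique holomorphic $f':U_\phi\to E$, vanishing on $Z_\phi$, such that $\tilde f=f+\tau f'$ satisfies $d\tilde f=(1+\tau)\Omega\tilde f$.*

*Proof.* Call $\alpha=z_i-z_j$ *inner* if $\phi(i)=\phi(j)$. Only inner $\alpha$ have zeros in $U_\phi$. The vector fields
$$\xi_u=\partial/\partial w_u+\sum_{\phi(i)=u}\partial/\partial z_i$$
span the tangent spaces of $Z_\phi$ and kill every inner $\alpha$. Both parts go by induction on the coordinates of $E$.

(1) We have $df_l=\sum a_\alpha\,d\log\alpha$, where by induction the $a_\alpha$ are holomorphic on $U_\phi$ and constant on $Z_\phi$. Near a generic point of an inner hyperplane, take $\alpha$ as one of the coordinates. Then $\partial f_l/\partial\alpha$ has at most a simple pole, so the Laurent series of $f_l$ has no negative powers of $\alpha$. Thus $f_l$ extends outside codimension two, and hence everywhere by Hartogs' theorem.

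Evaluating on the $\xi_u$ shows that $d(f_l|_{Z_\phi})$ is a constant linear combination of the forms $d\log(w_u-w_v)$. Its periods vanish, so it is zero.

(2) We must solve $df'=\Omega f'+\Omega f$. Suppose that the coordinates before the $l$-th have been found. The $l$-th equation reads
$$df'_l=\eta,\qquad \eta=df_l+\sum b_\alpha\,d\log\alpha,$$
where the $b_\alpha$ are holomorphic and vanish on $Z_\phi$. The earlier equations and $\Omega\wedge\Omega=0$ give $d\eta=0$.

Hence the residue $b_\alpha|_{\alpha=0}$ along an inner hyperplane is locally constant. This hyperplane meets $U_\phi$ in a connected set containing $Z_\phi$, so the residue is zero. Therefore $\eta$ is holomorphic on $U_\phi$.

Evaluating on the $\xi_u$ shows that $\eta$ restricts to zero on $Z_\phi$. Since $U_\phi$ retracts onto $Z_\phi$, the form $\eta$ has a unique primitive vanishing there. ∎

## 4. Bialgebras and colliding points

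Objects in this section may be read as complexes. The arguments apply equally in any linear abelian symmetric monoidal category, such as the one used in Section 5.

**Definition.** A *collision system* consists of local systems $L_S$ on $X_S$, for all finite sets $S$, and flat maps on $U_\phi^\circ$, for all $\phi:S\to T$,
$$\mu_\phi:L_S(z)\to L_T(w),\qquad \nu_\phi:\bigotimes_{u\in T}L_{\phi^{-1}u}(z|_{\phi^{-1}u})\to L_S(z).$$
These data are natural under relabelling. We require $\mu_{\rm id}=\mathrm{id}$ at $z=w$, and $\nu_\phi=\mathrm{id}$ when $T$ is a point. For $S\xrightarrow{\phi}T\xrightarrow{\psi}R$, with restrictions $\phi_v:(\psi\phi)^{-1}v\to\psi^{-1}v$, we also require

- (a) $\mu_\psi\,\mu_\phi=\mu_{\psi\phi}$,
- (b) $\nu_{\psi\phi}\circ\bigotimes_v\nu_{\phi_v}=\nu_\phi$,
- (c) $\mu_\phi\,\nu_{\psi\phi}=\nu_\psi\circ\bigotimes_v\mu_{\phi_v}$.

These identities are imposed on
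$$W=\{(y,w,z):\ (y,w)\in U^\circ_\psi,\ (w,z)\in U^\circ_\phi,\ (y,z)\in U^\circ_{\psi\phi}\}.$$
This open set is connected, since its fibres over $U_\psi^\circ$ are nonempty open convex sets with complex hyperplanes removed.

### From a collision system to a bialgebra

A *row* is a configuration of an ordered set $T$ on a horizontal line, increasing from left to right. Rows form a convex set, so transport identifies the fibres of $L_T$ over all rows with one object $K_T$.

Let $\phi_j:S_j\to T$, for $1\le j\le p$, be weakly increasing maps. Put $S=\bigsqcup S_j$, and let $\phi:S\to T$ and $\rho:S\to\{1,\dots,p\}$ be the evident maps. A *stack* is a configuration of $S$ in which each $S_j$ is a row and the heights of the lines strictly increase with $j$. Stacks also form a convex set. Define
$$\langle\phi_1,\dots,\phi_p\rangle=\mu_\phi\circ P\circ\nu_\rho:\ K_{S_1}\otimes\dots\otimes K_{S_p}\to K_T. \tag{2}$$
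Here $P$ is transport through stacks. At the start, each $S_j$ is clustered at a point of its own line. At the end, the fibres of $\phi$ are clustered at the points of a row.

The possible cluster centres form a convex set at either end, and for given centres the possible stacks form a nonempty convex set. So all choices can be deformed into one another. By flatness, (2) does not depend on them.

**Lemma 3.**

1. *We have $\langle\psi_i\rangle_i\circ\bigotimes_i\langle\phi_{ij}\rangle_j=\langle\psi_i\phi_{ij}\rangle_{(i,j)}$, with the pairs $(i,j)$ in lexicographic order.*
2. *If $\max\phi_1\le\min\phi_2$, then $\langle\phi_1,\phi_2\rangle(a\otimes b)=\langle\phi_2,\phi_1\rangle(b\otimes a)$.*

*Proof.* (1) The left side has the form $\mu P\nu\circ\bigotimes_i(\mu_iP_i\nu_i)$. Perform the $i$-th inner motion in a very small disc around the $i$-th starting centre of the outer motion, and let it end in much smaller clusters.

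By (c) and flatness, the outer $\nu$ moves to the right past $\bigotimes\mu_i$ and $\bigotimes P_i$. By (b) it then merges with $\bigotimes\nu_i$. The map $\mu$ produced by (c) moves to the left past $P$ by flatness, each moving point now carrying its cluster by translation. By (a) it merges with the outer $\mu$. What remains in the middle is transport through stacks whose rows are in lexicographic order.

(2) The motion can be performed on a single line, with $S_1$ to the left of $S_2$ throughout. Pushing $S_2$ slightly up computes one side, and pushing it slightly down computes the other. They agree by flatness. ∎

By part 1, $K_T$ is an associative algebra with product $\langle\mathrm{id},\mathrm{id}\rangle$ and unit $\langle\,\rangle$, and it is functorial in $T$. Put $K=K_{\{0,1\}}$. For $a\in K$ and $i\le j$, write $a_{ij}$ for the image of $a$ under $0\mapsto i$, $1\mapsto j$. By part 2, the maps
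$$s_n:K^{\otimes n}\to K_{\{0,\dots,n\}},\qquad a\otimes b\otimes\cdots\mapsto a_{01}b_{12}\cdots\qquad(n\ge0)$$
are algebra morphisms.

*If all $s_n$ are isomorphisms, then $K$ is a bialgebra.* To see this, define algebra morphisms $\Delta a=a'\otimes a''$ and $\varepsilon$ by
$$a_{02}=a'_{01}a''_{12},\qquad a_{00}=\varepsilon(a)1. \tag{3}$$
Functoriality gives $a_{il}=a'_{ij}a''_{jl}$ whenever $i\le j\le l$. Expanding $a_{03}$ in two ways gives coassociativity. The cases $j=i$ and $j=l$ give the counit axioms.

### From a bialgebra to a collision system

**Lemma 4.** *Every Hopf algebra $H$ with invertible antipode $\sigma$ arises in this way from a collision system.*

*Proof.* We use Sweedler notation. A Yetter–Drinfeld module is a left $H$-module and left $H$-comodule whose coaction satisfies $\delta(h\cdot x)=h_1x_{-1}\sigma(h_3)\otimes h_2\cdot x_0$. These modules form a braided category with $\beta(x\otimes y)=x_{-1}\cdot y\otimes x_0$ [Mo, §10.6].

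Let $M$ be $H$ with coaction $\Delta$ and action $h\cdot x=h_1x\sigma(h_2)$. It is an algebra in this category. It is commutative there, since
$$\beta(x\otimes y)=x_1y\sigma(x_2)\otimes x_3 \tag{4}$$
gives $m\beta=m$. Let $F(Y)=\{y:\delta y=1\otimes y\}$ denote coinvariants. On $F(Y)\otimes F(Y')$ the braiding is the ordinary flip.

Objects $(Y_i)_{i\in S}$ of a braided category define a local system $\bigotimes_zY_i$ on $X_S$. One orders the factors by the real parts of the $z_i$, and applies $\beta$ when a point passes below its right-hand neighbour. On $U^\circ_\phi$, grouping the factors by clusters gives a flat identification
$$\textstyle\bigotimes_zY_i=\bigotimes_w\big(\bigotimes_{z|\phi^{-1}u}Y_i\big),$$
compatible with nested clusters. This is the coherence theorem for braided categories [JS]: braiding two tensor products is the same as braiding their factors.

Set $L_S(z)=F(\bigotimes_zM)$. Let $\mu_\phi$ multiply the factors in each cluster, inserting the unit for an empty cluster. It is flat because $m\beta=m$ and $\beta$ is natural. Let $\nu_\phi$ be the inclusion of a tensor product of coinvariants into the coinvariants of the tensor product. It is flat because $\beta$ is the flip there. Identity (a) is associativity and unitality of $m$. Identities (b) and (c) are associativity and naturality of these inclusions.

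It remains to identify $K$. The element $\iota(a)=\sigma(a_1)\otimes a_2$ is coinvariant. Define $\Theta:H^{\otimes(n+1)}\to M^{\otimes(n+1)}$ by
$$\Theta(h\otimes a\otimes b\otimes\dots\otimes c)=h\sigma(a_1)\otimes a_2\sigma(b_1)\otimes\dots\otimes c_2 .$$
It is invertible, being a composite of maps $x\otimes y\mapsto x\sigma(y_1)\otimes y_2$, whose inverses are $x\otimes y\mapsto xy_1\otimes y_2$. It is obtained from $h\otimes\iota(a)\otimes\dots\otimes\iota(c)$ by multiplying adjacent factors. So it is a comodule map when $H$ coacts on the source through $h$ alone.

Taking coinvariants, that is $h=1$, shows that $\iota:H\to K$ and all the maps $s_n\circ\iota^{\otimes n}$ are isomorphisms. The identities
$$\sigma(a_1)\otimes1\otimes a_2=\sigma(a_1)\otimes a_2\sigma(a_3)\otimes a_4,\qquad \sigma(a_1)a_2=\varepsilon(a)$$
show that (3) recovers the coproduct and counit of $H$. Finally, the product (2) on $K$ involves one crossing and equals $(m\otimes m)(1\otimes\beta\otimes1)$. Hence
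$$\iota(a)\iota(b)=\sigma(a_1)a_2\sigma(b_1)\sigma(a_3)\otimes a_4b_2=\iota(ab).\qquad∎$$

## 5. Proof of Theorem B

### The generic algebra

To obtain universal formulas, we take $V$ to be $\mathcal B$ itself, regarded as a $\mathcal B$-algebra in the symmetric monoidal category of dg right $\mathcal B$-modules.

Concretely, the arity-$n$ part of $V^{\otimes r}$ is the finite-dimensional complex of *operations* with $n$ inputs and $r$ outputs. These are linear combinations of tensor products of $r$ elements of $\mathcal B$, with the inputs permuted. The module structure is precomposition. Evaluation at the identity shows that the graded module maps $V^{\otimes n}\to V^{\otimes r}$ are exactly these operations. In particular, the endomorphism operad of $V$ is $\mathcal B$.

The filtration $I^p$ of $V$ induces filtrations on all tensor powers and their subobjects. These are finite in each arity. We write $O(p)$ for a map that raises the filtration by at least $p$. An operation is $O(p)$ exactly when it is a combination of composites with at least $p$ factors $\kappa_{r,s}$.

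The coalgebra maps $m$ and $m^{\rm op}$ are determined by their projections to $V$, so $\kappa=O(1)$. Since $\kappa$ commutes with $D$, the differential of $\mathcal B$ preserves the filtration.

The antipode $\sigma=\sum_n(1\varepsilon-\mathrm{id})^{*n}$ of $H$ is given by operations. It is invertible, because its length-preserving part reverses words up to sign. So Lemma 4 gives a collision system $(L,\mu,\nu)$. The maps $\mu$, $\nu$, $\iota^{\pm1}$ and $s_n^{\pm1}$ are restrictions of operations, so they preserve the filtration.

### Deforming the collision system

Modulo $O(1)$ the product is commutative, so (4) is the flip. Hence pure braids act trivially on the associated graded of $L_S$, and $L_S$ is unipotent.

Apply Lemma 1 in each arity and degree to write $L_S$ as a logarithmic system. By the second assertion of that lemma:

- the differential, the module structure and the relabellings are constant matrices intertwining the $t_\alpha$;
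- the filtration is by constant subspaces;
- $t_\alpha=O(1)$, since the associated graded local system is trivial.

Let $\tilde L_S$ be the local system over $\mathbb C[\tau]$ defined by $(1+\tau)\Omega$. Its fibre at $z$ is $L_S(z)[\tau]$. This construction commutes with tensor products. Lemma 2, applied to Hom systems, lifts $\mu_\phi$ and $\nu_\phi$ to flat maps
$$\tilde\mu_\phi=\mu_\phi+\tau\mu'_\phi,\qquad \tilde\nu_\phi=\nu_\phi+\tau\nu'_\phi .$$
By uniqueness, the lifts commute with the differential, the module structure and relabelling. They also satisfy the two normalizations in the definition of a collision system.

*The lifts satisfy* (a), (b) *and* (c). In each identity both sides are flat and agree modulo $\tau$. Their difference is therefore $\tau g$, where $g$ solves an undeformed logarithmic system on $W$. Each term of $g$ has exactly one primed factor.

First let $z\to w\circ\phi$. By Lemma 2, the factors indexed by $\phi$ or $\phi_v$ tend to constants, and the primed ones among them tend to $0$. The other factors extend holomorphically to this limit. Then let $w\to y\circ\psi$. The factors indexed by $\psi$ or $\psi\phi$ now tend to constants, and the primed ones tend to $0$. So the iterated limit of $g$ is $0$, and $g=0$ by (U).

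Thus $(\tilde L,\tilde\mu,\tilde\nu)$ is a collision system. We need two estimates on it.

First, $\mu'$ and $\nu'$ are $O(1)$. Indeed, $d\mu'=\Omega\mu'+\Omega\mu$ and $\Omega\mu=O(1)$. So the class of $\mu'$ modulo $O(1)$ solves a logarithmic system and tends to $0$ at $Z_\phi$. It vanishes by (U). The same applies to $\nu'$.

Second, transport along a path $\gamma$ is $P_\gamma=1+P_1+P_2+\cdots$, where $P_n=O(n)$ is the $n$-fold iterated integral of $\Omega$. Deformed transport is $\tilde P_\gamma=\sum(1+n\tau)P_n$. Hence $\tilde P_\gamma=P_\gamma+\tau O(1)$. For two paths $\gamma,\gamma'$ with the same endpoints,
$$P_\gamma-P_{\gamma'}=O(1),\qquad \tilde P_\gamma-\tilde P_{\gamma'}=(1+\tau)(P_\gamma-P_{\gamma'})+\tau O(2). \tag{5}$$

### The deformed bialgebra

The maps $\tilde s_n$ are isomorphisms because they are so modulo $\tau$. Hence $\tilde K$ is a dg bialgebra. Identify it with $H[\tau]$, using $\iota$ and the fibre at the row $(0,1)$. Its differential is $D$. By (2), (3) and the two estimates,
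$$\tilde m=m+\tau O(1),\qquad\tilde\Delta=\Delta+\tau O(1).$$
The unit and counit do not change, since an $O(1)$ operation with no inputs or no outputs is zero.

Both $\tilde m$ and $\tilde m^{\rm op}$ can be computed by moving from a collinear configuration $0<1<0'<1'$ to a collinear configuration $0<0'<1<1'$. The primed row passes above for $\tilde m$ and below for $\tilde m^{\rm op}$. All other factors in the two formulas coincide, and each differs from its undeformed value by $\tau O(1)$. So (5) gives
$$\tilde m-\tilde m^{\rm op}=(1+\tau)\kappa+\tau O(2). \tag{6}$$

To restore the coproduct, let $\tilde\Delta^{(r)}$ be the iterated coproduct with $r$ outputs. The sum $J=\sum_{r\ge0}\pi^{\otimes r}\tilde\Delta^{(r)}$ is finite in each arity. It is a coalgebra map $(H[\tau],\tilde\Delta)\to(H[\tau],\Delta)$, and $J=1+\tau O(1)$.

Conjugating by $J$ gives a dg bialgebra with the standard coproduct, unit and counit. Its product and differential have the form $m+\tau O(1)$ and $D+\tau O(1)$. Equation (6) still holds, because $\kappa=O(1)$. The differential on $V$ is unchanged, because a nonzero $O(1)$ operation has at least two inputs.

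We have obtained a $\mathcal B$-structure on $V[\tau]$, that is, a morphism of dg operads
$$1+\tau\theta:\mathcal B\to\mathcal B[\tau].$$
So $\theta$ is a derivation commuting with the differential. It sends the generators, and hence all of $\mathcal B$, into $I^1$. By (6), $\theta(\kappa_{r,s})\equiv\kappa_{r,s}$ modulo $I^2$. This proves Theorem B over $\mathbb C$.

Finally, choose a $\mathbb Q$-linear map $\ell:\mathbb C\to\mathbb Q$ with $\ell(1)=1$. The composite
$$\mathcal B_{\mathbb Q}\xrightarrow{\ \theta\ }\mathcal B_{\mathbb Q}\otimes\mathbb C\xrightarrow{\ 1\otimes\ell\ }\mathcal B_{\mathbb Q}$$
is a derivation with the same properties. Extending scalars to $k$ completes the proofs of Theorems B and A. ∎

## 6. Proof of the Corollary

Let $A$ be one of the three algebras, $C$ its cochain complex, and $\partial_1,\dots,\partial_n\in C^1$ the coordinate derivations. We use two classical facts.

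- The complex $V=C[1]$ is a $\mathcal B$-algebra in which $m_2$ is the cup product and $\kappa_{1,1}$ is the Gerstenhaber bracket [GJ].
- Cup product identifies $T_{\rm poly}=A\otimes\Lambda(\partial_1,\dots,\partial_n)$ with $H^\bullet(C)$. This is the Hochschild–Kostant–Rosenberg theorem [HKR]; see [Ko] for the polydifferential version.

Section 2 makes $\mathfrak c$ a dg Lie bialgebra. Let $G=S^{\ge1}(\mathfrak c[-1])$ be its cobar construction as a dg Lie coalgebra, and extend the bracket of $\mathfrak c$ to $G$ by the Leibniz rule. By the cocycle identity, $G$ is a non-unital dg Gerstenhaber algebra.

The inclusion $C\to G$ preserves brackets. It is also a quasi-isomorphism. Indeed, filtering by the number of letters reduces this to the dual of the fact that the reduced homology of a free Lie algebra is its space of generators. On cohomology the inclusion takes the cup product to the product of $G$. This is because, for cocycles $x,y$, the differential of the two-letter word $xy$ is, up to sign, the difference between their product in $G$ and their product under $q$.

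Define the *weight* of a word in $\mathfrak c$ as the sum of the Hochschild degrees of its letters. It is nonnegative and equals the degree of the word plus its length. The bracket has degree $0$ and shortens words, so it strictly lowers weight. The nonlinear part of the differential has degree $1$ and shortens words, so it does not raise weight. The linear part vanishes on $C^0=A$.

Therefore the weight-zero part $\mathfrak a\subset\mathfrak c$, which is the cofree Lie coalgebra on $A[1]$, is a dg subcoalgebra satisfying
$$[\mathfrak a,\mathfrak a]=0,\qquad[\partial_i,\mathfrak a]\subset\mathfrak a .$$

Put $N=S^{\ge1}(\mathfrak a[-1])$. It lies in degrees $\le0$, and $A\to N$ is a quasi-isomorphism by the same filtration argument. So the projection $N\to H^0(N)=A$ is a quasi-isomorphism of dg algebras. It takes the operator $[\partial_i,-]$ to $\partial_i$.

The $\partial_i$ are closed and their brackets vanish. Hence $G'=N\otimes\Lambda(\partial_1,\dots,\partial_n)$ is a dg Gerstenhaber subalgebra of $G$, and the projection $G'\to T_{\rm poly}$ is a quasi-isomorphism of dg Gerstenhaber algebras. The inclusion $G'\to G$ induces the Hochschild–Kostant–Rosenberg isomorphism on cohomology. Thus
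$$C[1]\longrightarrow G[1]\longleftarrow G'[1]\longrightarrow T_{\rm poly}[1]$$
is a chain of quasi-isomorphisms of dg Lie algebras. ∎

The same proof applies to the symmetric algebra of a finite-dimensional graded space, with the internal degree carried along as a second grading.
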